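\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\OO}[1]{({\rm O}_{#1})}
\allowdisplaybreaks

\begin{document}
\title[Sharp Ole\u{\i}nik Conditions for the Inverse Piston Problem]{Sharp Ole\u{\i}nik Conditions for the Inverse Piston Problem with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which leading shocks can be produced by a piston moving into an isentropic gas at rest. For every $\gamma>1$, we prove that a Lipschitz shock trajectory is attainable if its speed satisfies an explicit one-sided inequality. No smallness is assumed of the strength, the oscillation, or the total variation. The inequality is asymptotically optimal, among all entropy solutions, both for very weak and for very strong shocks. Near a shock of constant speed, we find the exact threshold in the Ole\u{\i}nik-type condition of Chen, Li, Pu, and Zhang. As a consequence, no pointwise condition of this type characterizes the attainable shocks.
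\end{abstract}
\maketitle

\section{Introduction}
A piston pushed into a gas at rest drives a shock ahead of it, and each later change of the piston speed is carried to that shock by the waves behind it; see Courant--Friedrichs \cite{CF} and Dafermos \cite{Daf}. Compression waves can strengthen the shock abruptly. Rarefaction waves spread out on their way, so they weaken it only gradually. We quantify this restriction for shocks of arbitrary strength.

The direct problem, in which the piston is prescribed, is treated in \cite{Li} for small smooth perturbations, in \cite{Ama} for small BV data, in \cite{Tak} for bounded data, and in \cite{HLZ2} in the hypersonic regime.

We consider the inverse problem, in which the shock is prescribed. The flow obeys the $p$-system in Lagrangian coordinates:
\begin{equation}\label{eq:p}
\partial_tv-\partial_xu=0,\qquad \partial_tu+\partial_xp=0,\qquad p=Av^{-\gamma},
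\end{equation}
where $A>0$ and $\gamma>1$. We write $U=(v,u)$ and
\[
c=\sqrt{-p'(v)},\qquad h=\int_v^\infty c\,\dd v=\frac{2cv}{\gamma-1},\qquad w=u+h,\qquad z=u-h.
\]
The gas is initially in the state $U_0=(v_0,0)$, at which $p,c,h$ take the values $p_0,c_0,h_0$. The piston lies on $x=0$. The leading shock is $S=\{x=\chi(t)\}$, where $\chi(0)=0$, $\chi$ is Lipschitz, and $s=\dot\chi>c_0$. The region behind it is $\Omega=\{0<x<\chi(t)\}$.

For each speed $s>c_0$, the Rankine--Hugoniot conditions determine a unique state $G(s)\ne U_0$ behind the shock. We denote the values of $v,u,p,c,h$ at $G(s)$ by $v_S,u_S,p_S,c_S,h_S$, and those of $w,z$ by $W(s),Z(s)$.

\begin{definition}[Entropy Solutions]\label{def:sol}
An entropy solution of the inverse problem consists of a piston speed $u_{\rm p}\in{\rm BV}_{\rm loc}(0,\infty)$ and a flow field $U\in {\rm BV}_{\rm loc}((0,\infty)^2)$, locally taking values in compact subsets of $\{v>0\}$, such that:
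\begin{enumerate}
\item[(i)] $U$ is a weak solution of \eqref{eq:p}, and $U=U_0$ for $x>\chi(t)$;
\item[(ii)] the trace of $U$ on the left of $S$ is $G(s(t))$, and the trace of $u$ on $x=0$ is $u_{\rm p}$;
\item[(iii)] $\partial_t\eta(U)+\partial_xq(U)\le0$ for every $C^2$ entropy pair with $\eta$ convex on $\{v>0\}$.
\end{enumerate}
If such a solution exists, $S$ is called \emph{attainable}.
\end{definition}

\begin{definition}[Ole\u{\i}nik Conditions]
Let $\lambda$ be a positive continuous function on $(c_0,\infty)$, and let $E$ be a primitive of $1/\lambda$. The shock satisfies $\OO{\lambda}$ if $E(s(t))+\log\chi(t)$ is nondecreasing on $(0,\infty)$.
\end{definition}

For a Lipschitz speed, this means that $\dot s\ge-\lambda(s)\dot\chi/\chi$. Upward jumps are unrestricted, and the condition becomes weaker as $\lambda$ increases. Set
\begin{equation}\label{eq:omega}
m=\frac{\gamma+1}{4\gamma}\in\Big(\frac14,\frac12\Big),\qquad
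\omega(s)=\frac{p_S\,(c_S-s)^2}{u_S\,c_S\,(c_S+s)},\qquad \Lambda_*(s)=\frac{\omega(s)}m,
\end{equation}
and
\begin{equation}\label{eq:kappa}
\kappa_*(s)=\bigg(m+(1-m)\Big(\frac{Z(s)+h_0}{W(s)+h_0}\Big)^{b}\bigg)^{-1},\qquad b=\frac{\gamma-1}{7\gamma}.
\end{equation}
By Lemma \ref{lem:hug} below,
\[
1<\kappa_*<\frac1m,\qquad \lim_{s\to\infty}\kappa_*(s)=1,\qquad \lim_{s\to c_0}\kappa_*(s)=\frac1m.
\]

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and $v_0>0$.
\begin{enumerate}
\item[\rm(i)] \textbf{Large data}{\rm:} Every shock satisfying $\OO{\kappa_*\omega}$ is attainable. In particular, so is every shock satisfying $\OO{\omega}$.
\item[\rm(ii)] \textbf{Stability of a profile}{\rm:} Let $s_0>c_0$ and $0<\Lambda<\Lambda_*(s_0)$. There is $\epsilon_0>0$ such that $S$ is attainable whenever $s(t)+\Lambda\log t$ is nondecreasing and $\|s-s_0\|_{L^\infty}\le\epsilon_0$.
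\end{enumerate}
In both cases, there is a solution that is locally Lipschitz in $\Omega$ and takes values in a compact subset of $\{v>0\}$. With $s_-=\inf s$ and $s_+=\sup s$, it satisfies
\begin{gather}
W(s_-)\le w\le W(s_+),\qquad Z(s_-)\le z\le Z(s_+)\qquad\text{in }\Omega,\label{eq:range}\\
\TV(u_{\rm p})\le\TV(u_S\circ s).\label{eq:tv}
\end{gather}
In case {\rm(ii)}, writing $\overline U=(\bar v,\bar u)=G(s_0)$, we therefore have
\begin{equation}\label{eq:stab}
\|U-\overline U\|_{L^\infty(\Omega)}+\|u_{\rm p}-\bar u\|_{L^\infty}\le C\|s-s_0\|_{L^\infty},\qquad \TV(u_{\rm p})\le C\,\TV(s).
\end{equation}
\end{theorem}

The two limits of $\kappa_*$ and the threshold $\Lambda_*$ cannot be increased.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[\rm(i)] \textbf{Optimality for strong and weak shocks}{\rm:} Let $\kappa$ be positive and continuous on $(c_0,\infty)$. If
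\[
\liminf_{s\to\infty}\kappa(s)>1\qquad\text{or}\qquad\liminf_{s\to c_0}\kappa(s)>\frac1m,
\]
then some shock satisfying $\OO{\kappa\omega}$ is not attainable.
\item[\rm(ii)] \textbf{Optimality near a profile}{\rm:} Let $s_0>c_0$, and let $\phi\in L^\infty(\mathbb R)$ have compact support. Let $S_\epsilon$ be the shock whose speed at position $x$ is $s_0+\epsilon\phi\big(\frac{x-1}\epsilon\big)$. Suppose that, along a sequence $\epsilon\to0$, $S_\epsilon$ is attained by entropy solutions with $\|U_\epsilon-\overline U\|_{L^\infty(\Omega_\epsilon)}=O(\epsilon)$. Then $\phi'\ge-\Lambda_*(s_0)$ in the sense of distributions.
\end{enumerate}
In particular, Theorem {\rm\ref{thm:main}(ii)} with estimate \eqref{eq:stab} fails for every $\Lambda>\Lambda_*(s_0)$, even for smooth speeds with $\|s-s_0\|_{L^\infty\cap{\rm BV}}$ arbitrarily small.
\end{theorem}

\begin{corollary}\label{cor}
There is no positive continuous function $\lambda$ for which $\OO{\lambda}$ is both necessary and sufficient for attainability.
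\end{corollary}

\begin{remark}
Chen--Li--Pu--Zhang \cite{CLPZ} proved attainability for $1<\gamma<3$ under two smallness assumptions: $\|s-s_0\|_{L^\infty\cap{\rm BV}}$ is small, and $s+\mathfrak q$ is increasing for some $\mathfrak q$ with $0\le(1+t)\mathfrak q'\le\Lambda$, where $\Lambda$ is small. Their hypothesis makes $s+\Lambda\log t$ nondecreasing, so Theorem \ref{thm:main}(ii) contains their result. By scaling, the pulses of Theorem \ref{thm:sharp}(ii) can be placed at arbitrarily late times, so $\Lambda_*$ is also the threshold for the weight $1+t$. In Theorem \ref{thm:main}(i), the speed may range over any interval $(c_0,s_+]$ and may have infinite variation.
\end{remark}

\begin{remark}
Theorem \ref{thm:sharp}(i) excludes all entropy solutions, whereas Theorem \ref{thm:sharp}(ii) excludes only those that stay within $O(\epsilon)$ of the profile. At intermediate strengths, we do not determine the best replacement for $\kappa_*$. Theorem \ref{thm:sharp}(ii) shows that no replacement yielding \eqref{eq:range} can exceed $1/m$, so at most a factor $1/m<4$ can be gained. We do not address uniqueness of the piston speed.
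\end{remark}

Besides \cite{CLPZ}, the inverse piston problem was solved by Li--Wang \cite{LW} and Wang \cite{Wang} for small smooth perturbations of a straight shock. Hu--Li--Zhang \cite{HLZ1} treated $C^2$ spherical shocks with widely varying speed, assuming that the initial density is small and that $|t\dot s|$ is bounded by a positive power of it. Li--Qian \cite{LQ} reconstruct a wedge from its shock in steady flow by a hodograph method. For scalar convex conservation laws, attainable profiles are characterized by Ole\u{\i}nik inequalities \cite{AM}. Corollary \ref{cor} shows that leading shocks for \eqref{eq:p} admit no such description.

We construct the flow without wavefront tracking, by solving \eqref{eq:p} in the direction of decreasing $x$ for smooth approximations of the shock. The quantities $-x\partial_tw/p$ and $-x\partial_tz/p$ satisfy a closed system along the characteristics, and upper bounds for them propagate from the shock to the piston. This system is a form of Lax's Riccati equations \cite{Lax64}. The use of an invariant region for gradient variables follows G.~Chen \cite{GChen}, who found one for the Cauchy problem. What is added here is the scale-invariant choice of variables for the sideways evolution, together with explicit barriers that depend on the state and fit the shock curve.

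The obstructions come from three classical mechanisms. For weak shocks, an inequality of Hopf--Lax type enforces the $t^{-1/2}$ decay law of $N$-waves \cite{Lax73}. For strong shocks, the obstruction is conservation of momentum in a thin shock layer \cite{Che}, which we make rigorous with the entropies of Lions--Perthame--Tadmor \cite{LPT}. Near a profile, a short pulse is governed by Burgers' equation, as in weakly nonlinear geometric optics \cite{DM}.

The paper is organized as follows. In \S\ref{sec:curve}, we study the shock curve and derive the characteristic equations. In \S\ref{sec:barrier}, we introduce the barriers and solve the problem for smooth shocks. In \S\ref{sec:main}, we prove Theorem \ref{thm:main}. In \S\ref{sec:sharp}, we prove Theorem \ref{thm:sharp} and Corollary \ref{cor}. The appendix contains two standard lemmas on entropy inequalities.

\section{The Shock Curve and the Characteristic Equations}\label{sec:curve}
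We shall use the identities
\begin{equation}\label{eq:id}
c={\rm const}\cdot p^{2m},\qquad \frac{\dd p}{\dd h}=c,\qquad \ell:=\frac{2p}c=(1-2m)(w-z),\qquad \frac{p\,p''}{c^4}=4m.
\end{equation}

\subsection{The shock curve}
In this subsection, we drop the subscript $S$. Put $r=(c-s)/(c+s)$.

\begin{lemma}\label{lem:hug}
For $s>c_0$, we have $c>s$ and
\begin{equation}\label{eq:WZ}
W'(s)=\frac{u}{rs},\qquad Z'(s)=\frac{ru}{s}.
\end{equation}
The functions $W,Z,u,h$ are increasing in $s$. Moreover,
\begin{align}
&W\to h_0,\quad Z\to-h_0,\quad \frac{\omega}{s-c_0}\to\frac m2&&\text{as }s\to c_0,\label{eq:weak}\\
&\frac Ws\to v_0,\quad \frac Zs\to v_0,\quad \frac\omega s\to1&&\text{as }s\to\infty.\label{eq:strong}
\end{align}
\end{lemma}

\begin{proof}
The Rankine--Hugoniot conditions read
\[
u=s(v_0-v),\qquad p(v)+s^2v=p_0+s^2v_0.
\]
By strict convexity of $p$, the second equation has exactly one root $v\neq v_0$, and this root satisfies $v<v_0$ and $c>s$. Differentiation gives
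\[
v'=-\frac{2u}{c^2-s^2},\qquad h'=\frac{2cu}{c^2-s^2},\qquad u'=\frac{c^2+s^2}{c^2-s^2}\,\frac us,
\]
which yields \eqref{eq:WZ}.

As $s\to c_0$, Taylor's formula gives $c-s\sim s-c_0\sim p''(v_0)(v_0-v)/(4c_0)$ and $u\sim c_0(v_0-v)$. With \eqref{eq:id}, this proves \eqref{eq:weak}. As $s\to\infty$, we have $v\to0$, $u\sim v_0s$, and $p\sim v_0s^2$. Since $c^2=\gamma p/v$ and $h^2={\rm const}\cdot pv$, both $s/c$ and $h/s$ tend to zero, and \eqref{eq:strong} follows.
\end{proof}

\begin{lemma}\label{lem:Q}
For $s>c_0$,
\[
b\,\frac{W-Z}{Z+h_0}<\frac m{1-m}\,(r^{-3}-1).
\]
\end{lemma}

\begin{proof}
Parametrize the shock curve by $h$. Let $M=s/c\in(0,1)$ and $\nu=\frac{\gamma+1}{2(\gamma-1)}$. Since $c={\rm const}\cdot h^{2\nu}$ and $s$ increases with $h$,
\[
\frac{\dd M}{\dd h}\ge-\frac{2\nu M}h,\qquad\text{while}\qquad \frac{\dd Z}{\dd h}=\frac{(1-M)^2}{2M}.
\]
Define
\[
k(M)=\frac{r^3}{1-r^3}=\frac{(1-M)^3}{2M(3+M^2)},\qquad\text{so that}\quad -k'(M)=\frac{3(1-M^2)^2}{2M^2(3+M^2)^2}.
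\]
Using $2(1+M)\le3+M^2$, we obtain
\[
\frac{\dd(hk)}{\dd h}\le k-2\nu Mk'=\frac{(1-M)^2}{2M}\Big(\frac{1-M}{3+M^2}+\frac{6\nu(1+M)^2}{(3+M^2)^2}\Big)\le\Big(\frac13+\frac{3\nu}2\Big)\frac{\dd Z}{\dd h}.
\]
Both $hk$ and $Z+h_0$ vanish at $h=h_0$. Hence
\[
\frac{W-Z}{Z+h_0}=\frac{2h}{Z+h_0}\le\Big(3\nu+\frac23\Big)(r^{-3}-1).
\]
Finally, $b\big(3\nu+\frac23\big)=\frac{13\gamma+5}{42\gamma}<\frac{\gamma+1}{3\gamma-1}=\frac m{1-m}$.
\end{proof}

\subsection{Characteristic equations}
From now on, we also write $S$ as $t=T(x)$ and regard $s$ as a function of $x$, so that $T'=1/s$. For smooth flows, \eqref{eq:p} is equivalent to
\begin{equation}\label{eq:diag}
D_+w=0,\qquad D_-z=0,\qquad D_\pm=\partial_x\pm c^{-1}\partial_t,
\end{equation}
and the data are
\begin{equation}\label{eq:data}
(w,z)=(W(s),Z(s))\qquad\text{on }t=T(x).
\end{equation}
The integral curves of $D_\pm$ are the $C_\pm$-characteristics. Let $\partial_\pm=-xD_\pm$ be the derivative along them with respect to $-\log x$, and set
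\[
\theta_+=-\frac{x\,w_t}p,\qquad \theta_-=-\frac{x\,z_t}p.
\]

\begin{lemma}\label{lem:char}
A smooth solution of \eqref{eq:diag}--\eqref{eq:data} satisfies
\begin{gather}
\partial_\pm\theta_\pm=\theta_\pm\big(m\theta_\pm+(1-m)\theta_\mp-1\big),\label{eq:theta}\\
\partial_+z=\ell\theta_-,\qquad\partial_-w=-\ell\theta_+,\qquad\partial_\pm\log p=-\theta_\mp,\label{eq:state}\\
D_+(p^{-m}w_t)=mp^{m-1}(p^{-m}w_t)^2,\qquad D_-(p^{-m}z_t)=mp^{m-1}(p^{-m}z_t)^2.\label{eq:ric}
\end{gather}
On the shock,
\begin{equation}\label{eq:bdry}
\theta_+=-\frac{x\,s_x}{\omega(s)},\qquad \theta_-=r^3\theta_+.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, $D_+z=2z_t/c$ and $D_-w=-2w_t/c$. Hence $D_+p=-z_t$ and $D_-p=-w_t$, which proves \eqref{eq:state}. By \eqref{eq:id}, $(1/c)_t=-m(w_t-z_t)/p$. Differentiating \eqref{eq:diag} in $t$ therefore gives
\[
D_+w_t=\frac mp(w_t-z_t)w_t,\qquad D_-z_t=\frac mp(z_t-w_t)z_t.
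\]
These identities imply \eqref{eq:theta} and \eqref{eq:ric}. Differentiating \eqref{eq:data} along the shock, we find
\[
W's_x=\Big(\frac1s-\frac1c\Big)w_t,\qquad Z's_x=\Big(\frac1s+\frac1c\Big)z_t.
\]
Together with \eqref{eq:WZ}, this gives \eqref{eq:bdry}.
\end{proof}

\section{Barriers and Smooth Solutions}\label{sec:barrier}
In this section, we solve \eqref{eq:diag}--\eqref{eq:data} for smooth shocks, with bounds that do not depend on their smoothness.

\subsection{Barriers}
\begin{definition}
A \emph{barrier} on a set of states is a pair of positive smooth functions $\Theta_\pm(w,z)$ such that
\[
B_+:=(1-m)\Theta_+-\ell\,\partial_z\Theta_+,\qquad B_-:=(1-m)\Theta_-+\ell\,\partial_w\Theta_-
\]
satisfy, on that set,
\begin{equation}\label{eq:barrier}
0\le B_\pm\Theta_\mp\le\Theta_\pm(1-m\Theta_\pm).
\end{equation}
\end{definition}

Note that \eqref{eq:barrier} forces $\Theta_\pm\le1/m$.

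\begin{lemma}\label{lem:barriers}
The following pairs are barriers.
\begin{enumerate}
\item[\rm(a)] On $\{w>z>-h_0\}$, the pair $\Theta_\pm=\big(m+(1-m)\varphi_\pm\big)^{-1}$, where
\[
\varphi_+=(1+Q)^{-b},\qquad\varphi_-=1+bQ,\qquad Q=\frac{w-z}{z+h_0}.
\]
\item[\rm(b)] On $\{p\ge p_*\}$, where $p_*>0$, the pair $\Theta_\pm=m^{-1}(p_*/p)^{1-m}$.
\end{enumerate}
In both cases, $r^3\Theta_+<\Theta_-$ at the states $G(s)$. In case {\rm(a)}, $\Theta_+=\kappa_*(s)$ at $G(s)$.
\end{lemma}

\begin{proof}
For (b), \eqref{eq:id} gives $\ell\partial_wp=-\ell\partial_zp=p$. Thus $B_\pm=0$, and the assertions follow.

For (a), put $\rho_\pm=1/\Theta_\pm$. Then \eqref{eq:barrier} is equivalent to
\begin{equation}\label{eq:rho}
0\le\rho_++\ell\partial_z\varphi_+\le\varphi_+\rho_-,\qquad 0\le\rho_--\ell\partial_w\varphi_-\le\varphi_-\rho_+.
\end{equation}
We have $(w-z)\partial_z\varphi_+=(\varphi_--1)\varphi_+$ and $(w-z)\partial_w\varphi_-=\varphi_--1$. Consequently,
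\begin{align*}
\rho_++\ell\partial_z\varphi_+&=m+m\varphi_++(1-2m)\varphi_+\varphi_-=\varphi_+\rho_--m(\varphi_+\varphi_--1),\\
\rho_--\ell\partial_w\varphi_-&=1-m+m\varphi_-=\varphi_-\rho_+-(1-m)(\varphi_+\varphi_--1).
\end{align*}
The middle expressions are positive, and $\varphi_+\varphi_-\ge1$ by Bernoulli's inequality. This proves \eqref{eq:rho}.

At $G(s)$, let $y=bQ$. Then $\rho_-=1+(1-m)y$ and $\rho_+\ge(1+my)/(1+y)$. Using $2m<1$ and Lemma \ref{lem:Q}, we obtain
\[
\frac{\rho_-}{\rho_+}-1\le(1-m)\,y\,\frac{2+y}{1+my}\le\frac{1-m}m\,y<r^{-3}-1.
\]
Thus $r^3\Theta_+<\Theta_-$. The last assertion is the definition \eqref{eq:kappa}.
\end{proof}

\subsection{A priori estimates}
Let $s(x)$ be smooth, constant for $x\ge X_0$, and take values in $[s_-,s_+]\subset(c_0,\infty)$. Fix one of the barriers of Lemma \ref{lem:barriers}. In case (b), we assume that $W(s_-)>Z(s_+)$, and we let $p_*$ be the pressure corresponding to $h=\frac12(W(s_-)-Z(s_+))$. Suppose that
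\begin{equation}\label{eq:hyp}
-x\,s_x\le\omega(s)\,\Theta_+(W(s),Z(s)).
\end{equation}

Consider a smooth solution of \eqref{eq:diag}--\eqref{eq:data} in $\{x>x_1,\ t\ge T(x)\}$ that is constant for $x\ge X_0$. By finite speed of propagation, it is also constant for large $t$, locally uniformly in $x$. Each characteristic, followed in the direction of increasing $x$, reaches the shock. We call the $x$-coordinate of that point its \emph{foot}. Since $w$ and $z$ are constant along their characteristics, \eqref{eq:range} holds. In particular, the barrier is defined along the solution.

\begin{lemma}\label{lem:comp}
We have $\theta_\pm\le\Theta_\pm(w,z)$.
\end{lemma}

\begin{proof}
Let $d_\pm=\theta_\pm-\Theta_\pm(w,z)$. By \eqref{eq:bdry}, \eqref{eq:hyp}, and Lemma \ref{lem:barriers}, $d_\pm\le0$ on the shock. The same holds for $x\ge X_0$. By \eqref{eq:theta} and \eqref{eq:state},
\[
\partial_\pm d_\pm=\big[B_\pm\Theta_\mp-\Theta_\pm(1-m\Theta_\pm)\big]+B_\pm d_\mp+\big(m\theta_\pm+m\Theta_\pm+(1-m)\theta_\mp-1\big)d_\pm.
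\]
The square bracket is nonpositive, and $B_\pm\ge0$. All coefficients are bounded on $x\ge x_2$, for any $x_2>x_1$. Integration along the characteristics shows that $d(x)=\sup_t\max\{d_+,d_-,0\}$ satisfies
\[
d(x)\le C\int_x^{X_0}d(x')\,\dd x'\qquad\text{for }x_2\le x\le X_0.
\]
By Gr\"onwall's inequality, $d=0$.
\end{proof}

In case (b), the pressure is bounded below by \eqref{eq:range}. In case (a), the range \eqref{eq:range} may contain vacuum states, and a further argument is needed.

\begin{lemma}\label{lem:vac}
In case {\rm(a)}, $p$ has a positive lower bound depending only on $s_+$, $v_0$, $A$, and $\gamma$.
\end{lemma}

\begin{proof}
The constants $C,\delta,\delta'>0$ below depend only on these quantities. Let $X$ be the foot of the $C_-$-characteristic through $(x,t)$.

\smallskip\noindent\emph{Step 1. A bound that degenerates at the piston.}
Since $w\ge h_0$,
\[
\frac1{\Theta_+}\ge\varphi_+\ge\frac{z+h_0}{w+h_0}\ge1-\frac h{h_0}.
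\]
Let $N=2\gamma/(\gamma-1)$, so that $p={\rm const}\cdot h^N$. Wherever $h\le h_0$, \eqref{eq:state} and Lemma \ref{lem:comp} give
\[
\partial_-\Big(\log p-\frac{Nh}{h_0}\Big)=-\Big(1-\frac h{h_0}\Big)\theta_+\ge-1.
\]
At the foot, $h>h_0$. Integrating from the last point at which $h=h_0$, if there is one, we obtain $p\ge e^{-N}p_0\,x/X$ along the characteristic. Because $c={\rm const}\cdot p^{2m}$ and $2m<1$, it follows that $t=T(X)+\int_x^Xc^{-1}\dd x'\le CX$. Also $X\le s_+t$. Hence
\begin{equation}\label{eq:crude}
C^{-1}t\le X\le Ct,\qquad p\ge C^{-1}x/t.
\end{equation}

\noindent\emph{Step 2. Decay of $\theta_-$.}
We claim that
\begin{equation}\label{eq:decay}
\theta_-\le C(x/t)^{\delta'}\qquad\text{wherever }z\ge0.
\end{equation}
By \eqref{eq:theta}, $\theta_-$ keeps its sign along a $C_-$-characteristic, so we may assume that it is positive. If $z\ge0$, the speed at the foot lies in the compact subset $\{Z(s)\ge0,\ s\le s_+\}$ of $(c_0,\infty)$. By the strict inequality in Lemma \ref{lem:barriers}, $\tau=\theta_-/\Theta_-\le1-\delta$ at the foot. Moreover, $C^{-1}\le\Theta_-\le1$ along the characteristic. By \eqref{eq:theta}, \eqref{eq:state}, \eqref{eq:barrier}, and Lemma \ref{lem:comp},
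\[
\partial_-\log\tau=m\theta_--1+\frac{B_-\theta_+}{\Theta_-}\le-m\Theta_-(1-\tau).
\]
Thus $\tau\le(x/X)^{\delta'}$, and \eqref{eq:decay} follows from \eqref{eq:crude}.

\smallskip\noindent\emph{Step 3. The uniform bound.}
If $z\le0$, then $h\ge h_0/2$. If $x\ge t$, then \eqref{eq:crude} suffices. Otherwise, follow the $C_+$-characteristic $(x',t')$ from $(x,t)$ to the right, until $z=0$, or $x'=t$, or the shock is reached. By \eqref{eq:crude}, $0<\dd t'/\dd x'\le C(t'/x')^{2m}$, so $t\le t'\le Ct$ on this arc. Hence $p\ge C^{-1}$ at its right endpoint in all three cases. By \eqref{eq:state} and \eqref{eq:decay}, $\log p$ at $(x,t)$ is smaller than its value at that endpoint by at most
\[
C\int_0^t\Big(\frac{x'}t\Big)^{\delta'}\frac{\dd x'}{x'}\le C.
\]
This proves the lemma.
\end{proof}

\subsection{Extension up to the piston}
\begin{proposition}\label{prop:smooth}
Under the assumptions above, \eqref{eq:diag}--\eqref{eq:data} has a smooth solution in $\{x>0,\ t\ge T(x)\}$. It satisfies \eqref{eq:range} and
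\begin{gather}
C^{-1}\le p\le C,\qquad -\frac Cx\le w_t,\,z_t\le\frac{C}{{\rm dist}((x,t),S)},\label{eq:unif}\\
\TV\big(u(x,\cdot);[T(x),\infty)\big)\le\TV(u_S\circ s)\qquad\text{for every }x>0.\label{eq:tvsmooth}
\end{gather}
Apart from $v_0,A,\gamma$, the constant $C$ depends only on $s_+$ and, in case {\rm(b)}, on $p_*$.
\end{proposition}

\begin{proof}
For $x\ge X_0$, take the constant solution. In the variables $-x$ and $t-T(x)$, we have an initial-boundary value problem on a half-line with smooth compatible data. The characteristic speeds are $1/s\mp1/c$. Both are positive at the boundary, because $c_S>s$, so both unknowns may be prescribed there. By the classical local theory \cite{LY}, a unique smooth solution exists, and it can be continued as long as its values stay in a compact subset of $\{v>0\}$ and its first derivatives stay bounded.

The bounds on $p$ follow from \eqref{eq:range} and Lemma \ref{lem:vac}. Lemma \ref{lem:comp} gives $\theta_\pm\le1/m$, and hence the lower bounds on $w_t,z_t$. By \eqref{eq:ric}, $p^{-m}w_t$ and $p^{-m}z_t$ do not increase along their characteristics as $x$ decreases, so they are bounded above by their values on the shock. The solution therefore extends to all $x>0$.

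Equation \eqref{eq:ric} also shows that a positive value of $p^{-m}w_t$ or $p^{-m}z_t$ is at most $C/(X-x)$, where $X$ is the corresponding foot. The characteristics have bounded slopes, so this gives the upper bound in \eqref{eq:unif}.

Finally, the feet depend monotonically on $t$ for fixed $x$. Since $W',Z'>0$ and $W+Z=2u_S$,
\[
\TV(u(x,\cdot))\le\frac12\int_0^\infty(W'+Z')\,|s_x|\,\dd x=\TV(u_S\circ s).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
\noindent\emph{Step 1. Choice of the barrier.}
For part (i), we use barrier (a) and $\lambda=\kappa_*\omega$.

For part (ii), we use barrier (b), with $s_0\pm\epsilon_0$ in place of $s_\pm$. Since $\dot\chi/\chi\ge(s_0-\epsilon_0)/((s_0+\epsilon_0)t)$, the shock satisfies $\OO{\lambda}$ with the constant
\[
\lambda=\Lambda\,\frac{s_0+\epsilon_0}{s_0-\epsilon_0}.
\]
As $\epsilon_0\to0$, $\lambda\to\Lambda$, while $\omega\Theta_+\to\Lambda_*(s_0)$ uniformly for $|s-s_0|\le\epsilon_0$. Thus, for small $\epsilon_0$, we have $\lambda\le\omega\Theta_+$ on the relevant part of the shock curve, as in part (i).

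\smallskip\noindent\emph{Step 2. Approximation of the shock.}
Put $\sigma=\log x$ and $e(\sigma)=E(s(x))$, so that $e+\sigma$ is nondecreasing. Interpolate $e$ linearly between the nodes $j/n$, $|j|\le n^2$, and extend by constants. The resulting function has slope at least $-1$. Mollify it to obtain $e_n$, and set $s_n(x)=E^{-1}(e_n(\log x))$.

Then $s_n$ is smooth, is constant for large $x$, takes values in a compact subset of $[s_-,s_+]\cap(c_0,\infty)$, and satisfies \eqref{eq:hyp}. Interpolation does not increase the variation of $u_S\circ s$. If the mollification radius is small enough, we therefore have
\[
\TV(u_S\circ s_n)\le\TV(u_S\circ s)+\frac1n.
\]
Moreover, $s_n\to s$ almost everywhere, and $T_n(x)=\int_0^xs_n^{-1}\dd x'$ converges to $T(x)$ locally uniformly.

Let $U_n$ be the solution given by Proposition \ref{prop:smooth}, extended by $U_0$ ahead of its shock. It is a weak solution of \eqref{eq:p}. By Lemma \ref{lem:prod}(i), it satisfies all convex entropy inequalities.

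\smallskip\noindent\emph{Step 3. Compactness.}
Fix $0<t_1<t_2$. The uniform bounds on $w,z$ and the lower bounds on $w_t,z_t$ in \eqref{eq:unif} show that $\TV(U_n(x,\cdot);[t_1,t_2])$ is bounded uniformly in $n$ and $x\ge\delta$, for each $\delta>0$.

If $\delta$ is small and $x<\delta$, both characteristics through a point of $\{x\}\times[t_1,t_2]$ cross $\{\delta\}\times[t_1/2,2t_2]$ behind the shock. They transport $w$ and $z$ and preserve their order in $t$. Hence the variation bound holds uniformly for all $x>0$.

By \eqref{eq:diag}, the sequence $U_n$ is bounded in ${\rm BV}$ on bounded subsets of $(0,\infty)\times(t_1,t_2)$, and the maps $x\mapsto U_n(x,\cdot)\in L^1(t_1,t_2)$ are uniformly Lipschitz. By \eqref{eq:unif}, $U_n$ is also uniformly Lipschitz on compact subsets of $\Omega$. A subsequence thus converges almost everywhere, and locally uniformly in $\Omega$, to a function $U$.

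This limit satisfies (i) and (iii) of Definition \ref{def:sol}. It is locally Lipschitz in $\Omega$, takes values in a compact subset of $\{v>0\}$, and obeys \eqref{eq:range}. The limit $u_{\rm p}=\lim_{x\to0}u(x,\cdot)$ exists in $L^1_{\rm loc}(0,\infty)$ and belongs to ${\rm BV}_{\rm loc}$. Estimate \eqref{eq:tv} follows from \eqref{eq:tvsmooth} by lower semicontinuity, and \eqref{eq:stab} follows from \eqref{eq:range} and \eqref{eq:tv}.

\smallskip\noindent\emph{Step 4. The trace on the shock.}
By the Rankine--Hugoniot conditions, the left trace of $U$ at almost every point of $S$ is either $G(s)$ or $U_0$. Behind the approximate shock, $z_n(x,t)=Z(s_n(X))$, where the foot $X$ satisfies $C^{-1}t\le X\le Ct$ by \eqref{eq:unif}.

The function $e$ is locally bounded, so $s_n$ stays uniformly away from $c_0$ on compact subsets of $(0,\infty)$. Hence $z+h_0$ has a positive lower bound on $\Omega\cap\{t_1<t<t_2\}$. Since $z=-h_0$ at $U_0$, the trace is $G(s)$. This completes the proof of Theorem \ref{thm:main}.\qed

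\section{Optimality of the Conditions}\label{sec:sharp}
Given an entropy solution, define the momentum and displacement potentials
\[
\Phi(x,t)=\int_x^\infty u\,\dd x',\qquad \Psi(x,t)=\int_x^\infty(v_0-v)\,\dd x'.
\]
By \eqref{eq:p}, they have locally Lipschitz representatives in $(0,\infty)^2$. These vanish for $x\ge\chi(t)$ and satisfy
\begin{equation}\label{eq:pot}
\Phi_x=-u,\qquad\Phi_t=p-p_0,\qquad\Psi_x=v-v_0,\qquad\Psi_t=u.
\end{equation}
None of the arguments below uses the behavior of the solution at the piston.

\subsection{Weak shocks}
\begin{proposition}\label{prop:sqrt}
Every attainable shock satisfies
\[
\liminf_{t\to\infty}\frac{\chi(t)-c_0t}{\sqrt t}>0.
\]
\end{proposition}

\begin{proof}
The trace behind $S$ has $u>0$ and $v<v_0$. Hence there is a point $(x_1,t_1)\in\Omega$ at which $\Psi>0$ and $\Phi=\Phi_1>0$. For $c_0\le\varsigma\le2c_0$, let $v_\varsigma$ be defined by $c(v_\varsigma)=\varsigma$. By \eqref{eq:pot} and the convexity of $p$,
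\[
(\partial_t+\varsigma\partial_x)(\Phi+\varsigma\Psi)=p-p_0+\varsigma^2(v-v_0)\ge-\int_{v_\varsigma}^{v_0}(\varsigma^2-c^2)\,\dd v\ge-K(\varsigma-c_0)^2,
\]
where $K$ is independent of $\varsigma$. By continuity, this inequality may be integrated along every line of speed $\varsigma$.

For large $t$, choose $\varsigma=c_0+\sqrt{\Phi_1/(2K(t-t_1))}$. Then $\Phi+\varsigma\Psi\ge\Phi_1/2$ at the point $(x_1+\varsigma(t-t_1),t)$, which must therefore lie behind the shock. Thus $\chi(t)>x_1+\varsigma(t-t_1)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}(i)} for weak shocks]
Suppose that $\liminf_{s\to c_0}\kappa>1/m$. Choose $\alpha\in(\frac12,1)$ with $\alpha<\frac m2\liminf_{s\to c_0}\kappa$, and set
\[
s(x)=c_0+\delta\min\{1,x^{-\alpha}\}.
\]
By \eqref{eq:weak}, $-xs_x\le\alpha(s-c_0)\le\kappa\omega$ if $\delta$ is small, so $\OO{\kappa\omega}$ holds. On the other hand, $\chi(t)-c_0t=O(t^{1-\alpha})=o(\sqrt t)$. By Proposition \ref{prop:sqrt}, this shock is not attainable.
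\end{proof}

\subsection{Strong shocks}
\begin{lemma}\label{lem:inv}
If $s=s_1$ for $0<t<t_1$, then every entropy solution satisfies $z\ge Z(s_1)$ almost everywhere in $\Omega\cap\{t<t_1\}$.
\end{lemma}

\begin{proof}
Let $\psi(y)=(Z(s_1)-y)_+^3$ and $\nu=\frac{\gamma+1}{2(\gamma-1)}$. Following \cite{LPT}, set
\[
\eta=\int_{-1}^1\psi(u+h\tau)(1-\tau^2)^{\nu-1}\dd\tau,\qquad q=c\int_{-1}^1\tau\,\psi(u+h\tau)(1-\tau^2)^{\nu-1}\dd\tau.
\]
We have $h_v=-c$ and $c_v=-2\nu c^2/h$. An integration by parts then gives $q_u=-\eta_v$ and $q_v=-c^2\eta_u$, so $(\eta,q)$ is an entropy pair. Since $\eta_{vv}=c^2\eta_{uu}$ and $|\eta_{uv}|\le c\,\eta_{uu}$, the entropy is convex. Since $\psi$ is nonincreasing, $q\le0$. Finally, $\eta>0$ when $z<Z(s_1)$, and $\eta=q=0$ otherwise.

Integrate the entropy inequality over $\{x_1<x<\chi(t),\ t<t_2\}$, where $t_2<t_1$ and $0<x_1<\chi(t_2)$. The shock contributes nothing, so for almost every $x_1$ and $t_2$,
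\[
\int_{x_1}^{\chi(t_2)}\eta(U(x,t_2))\,\dd x\le\int_{T(x_1)}^{t_2}q(U(x_1,t))\,\dd t\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}(i)} for strong shocks]
Choose $\alpha$ with $1<\alpha<\liminf_{s\to\infty}\kappa$. Fix $L>1$ so large that
\[
J:=\frac{L^{\alpha+1}-1}{\alpha+1}>L^2.
\]
Let $s=s_1$ for $x\le1$, $s=s_1x^{-\alpha}$ for $1\le x\le L$, and $s=s_1L^{-\alpha}$ for $x\ge L$. By \eqref{eq:strong}, if $s_1$ is large, this shock satisfies $\OO{\kappa\omega}$ and $Z(s_1)>0$. Put $t_1=T(1)$ and $t_2=T(L)$, so that $t_2-t_1=J/s_1$.

Suppose that the shock is attainable, and let
\[
I(t)=\int_{1/2}^\infty\Psi(x,t)\,\dd x.
\]
By \eqref{eq:pot}, $I'(t)=\Phi(\frac12,t)$ and $I''\ge-p_0$. Lemma \ref{lem:inv} gives $u\ge Z(s_1)$ in $\Omega\cap\{t<t_1\}$. Therefore $I(t_1)\ge0$ and $I'(t_1)\ge\frac12Z(s_1)$. On the other hand, $v>0$ implies $\Psi\le v_0(\chi(t)-x)_+$. We conclude that
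\[
\frac{v_0L^2}2\ge I(t_2)\ge\frac{Z(s_1)}{2s_1}J-\frac{p_0J^2}{2s_1^2}.
\]
The right side tends to $v_0J/2$ as $s_1\to\infty$. For large $s_1$, this contradicts the choice of $L$.
\end{proof}

\subsection{Short pulses}
\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}(ii)}]
We work behind the shock and omit the index $\epsilon$ from $U_\epsilon$. Bars denote values at $\overline U$. Set
\[
P=p-\bar p,\qquad V=\bar c\,(u-\bar u),\qquad g=P+V,\qquad f=P-V,\qquad\mu=m/\bar p.
\]
By assumption, $P,V=O(\epsilon)$. By \eqref{eq:id},
\begin{equation}\label{eq:R}
R:=P+\bar c^2(v-\bar v)=2\mu P^2+O(\epsilon^3)=\frac\mu2g^2+O(\epsilon|f|+\epsilon^3).
\end{equation}

\noindent\emph{Step 1. Two entropies.}
Consider the entropy pairs
\begin{align*}
\eta_1&=\tfrac12(u-\bar u)^2-\int_{\bar v}^vP\,\dd v,& q_1&=(u-\bar u)P,\\
\eta_2&=(u-\bar u)(v-\bar v),& q_2&=-\tfrac12(u-\bar u)^2+\int_{\bar p}^p(v-\bar v)\,\dd p.
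\end{align*}
Up to errors $O(\epsilon^4)$,
\begin{align*}
\bar c^2\eta_1&=\tfrac12(P^2+V^2)-\tfrac43\mu P^3,&\bar c\,q_1&=PV,\\
\bar c^3\eta_2&=-PV+2\mu P^2V,&\bar c^2q_2&=-\tfrac12(P^2+V^2)+\tfrac23\mu P^3.
\end{align*}
Choose $v^*=\bar v+O(\epsilon)$ with $v\le v^*$ in $\Omega_\epsilon$, and let $K=\bar c/c(v^*)=1+O(\epsilon)$. Define
\[
(\eta^\pm,q^\pm)=K\bar c^2(\eta_1,q_1)\mp\bar c^3(\eta_2,q_2).
\]
The Hessian of $\eta^\pm$ has positive trace and determinant $\bar c^4(K^2c^2-\bar c^2)$. Thus $\eta^\pm$ is convex on $\{v\le v^*\}$. By Lemma \ref{lem:prod}(ii), both pairs satisfy the entropy inequality in $\Omega_\epsilon$. The expansions above give
\begin{gather}
\eta^-=\tfrac12f^2+O(\epsilon^3),\qquad q^-=-\tfrac{\bar c}2f^2+O(\epsilon^3),\qquad q^+=\tfrac{\bar c}2g^2+O(\epsilon^3),\label{eq:exp1}\\
\begin{split}
\eta^+-q^+/\bar c&=\tfrac12(K-1)f^2-\tfrac23\mu P^3-2\mu P^2V+O(\epsilon^4)\\
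&=-\tfrac\mu3g^3+O(\epsilon^2|f|+\epsilon^4).
\end{split}\label{eq:exp2}
\end{gather}

\noindent\emph{Step 2. The waves of the first family are negligible.}
Introduce
\[
\xi=\frac1\epsilon\Big(t-\frac1{s_0}-\frac{x-1}{\bar c}\Big),\qquad\beta=\frac1{s_0}-\frac1{\bar c}>0.
\]
On $S_\epsilon$, with $y=(x-1)/\epsilon$, we have $\xi=\beta y+O(\epsilon)$ and $\dd\xi/\dd y=\beta+O(\epsilon)$. Hence, in the variables $(x,\xi)$ and for bounded $\xi$, the shock is a graph $x=X_\epsilon(\xi)=1+O(\epsilon)$ with $X_\epsilon'=O(\epsilon)$. The flow region is $0<x<X_\epsilon(\xi)$.

Fix $x_1\in(0,1)$, and let $\xi_0$ range over a bounded interval. Integrate the inequality for $(\eta^-,q^-)$ over the triangle in the $(x,t)$-plane bounded by $x=x_1$, the shock, and the line $\xi=\xi_0$. By \eqref{eq:exp1}, the outward fluxes are as follows:
\begin{itemize}
\item through $x=x_1$, at least $-C\epsilon^3$;
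\item through the shock, $O(\epsilon^3)$, since the trace equals $\overline U$ outside an arc of length $O(\epsilon)$;
\item through the line, $\int f^2\dd x+O(\epsilon^3)$.
\end{itemize}
Their sum is nonpositive, so $\int f^2\dd x\le C\epsilon^3$ for almost every $\xi_0$. Consequently,
\begin{equation}\label{eq:f}
f/\epsilon\to0\qquad\text{in }L^2_{\rm loc}\big((0,1)\times\mathbb R;\,\dd x\,\dd\xi\big).
\end{equation}

\noindent\emph{Step 3. The Burgers limit.}
System \eqref{eq:p} implies $\partial_xg+\partial_t(g-R)/\bar c=0$. In the variables $(x,\xi)$, this equation and the inequality for $(\eta^+,q^+)$ become
\[
\partial_xg-\frac1{\epsilon\bar c}\,\partial_\xi R=0,\qquad\partial_xq^++\frac1\epsilon\,\partial_\xi\Big(\eta^+-\frac{q^+}{\bar c}\Big)\le0.
\]
The functions $a_\epsilon=-\mu g/(\bar c\epsilon)$ are uniformly bounded. By \eqref{eq:R}--\eqref{eq:exp2},
\begin{equation}\label{eq:burg}
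\partial_xa_\epsilon+\partial_\xi\Big(\frac{a_\epsilon^2}2+e^1_\epsilon\Big)=0,\qquad
\partial_x\Big(\frac{a_\epsilon^2}2+e^2_\epsilon\Big)+\partial_\xi\Big(\frac{a_\epsilon^3}3+e^3_\epsilon\Big)\le0,
\end{equation}
where $e^j_\epsilon=O(\epsilon+|f|/\epsilon)$. These errors are uniformly bounded, and they tend to zero in $L^2_{\rm loc}$ by \eqref{eq:f}. By Lemma \ref{lem:cc}, a subsequence of $a_\epsilon$ converges almost everywhere to a function $a$ with
\begin{equation}\label{eq:ole}
\partial_\xi a\le1/x\qquad\text{in }(0,1)\times\mathbb R.
\end{equation}

\noindent\emph{Step 4. The trace of the limit.}
By \eqref{eq:id} and \eqref{eq:WZ}, $p_S'(s_0)+\bar c\,u_S'(s_0)=\bar c\,W'(s_0)=\bar c\bar p\beta/\omega(s_0)$. On the shock, therefore,
\[
a_\epsilon=-\frac{\beta}{\Lambda_*(s_0)}\phi(y)+O(\epsilon).
\]
Define $a^1(\xi)=-\beta\phi(\xi/\beta)/\Lambda_*(s_0)$. Multiply the first equation in \eqref{eq:burg} by $\psi(\xi)$, where $\psi\in C_c^\infty(\mathbb R)$, and integrate over $x_1<x<X_\epsilon(\xi)$. The flux is bounded and $X_\epsilon'=O(\epsilon)$, so letting $\epsilon\to0$ gives
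\[
\Big|\int_{\mathbb R}\big(a(x_1,\xi)-a^1(\xi)\big)\psi(\xi)\,\dd\xi\Big|\le C_\psi(1-x_1)\qquad\text{for a.e. }x_1\in(0,1).
\]
Letting $x_1\to1$ in \eqref{eq:ole}, we obtain $\partial_\xi a^1\le1$. This is the inequality $\phi'\ge-\Lambda_*(s_0)$.

For the last assertion of the theorem, take $\phi\in C_c^\infty$ with $-\Lambda<\min\phi'<-\Lambda_*(s_0)$. On the pulse, $t\dot s=ts\,\phi'$ and $ts=1+O(\epsilon)$. Hence $s+\Lambda\log t$ is nondecreasing for small $\epsilon$, and $\|s-s_0\|_{L^\infty\cap{\rm BV}}=O(\epsilon)$. By what we have just proved, \eqref{eq:stab} cannot hold with a constant independent of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
Suppose that $\OO{\lambda}$ is necessary. Given $s_0>c_0$ and $0<\Lambda<\Lambda_*(s_0)$, choose $\phi\in C_c^\infty$ with $\phi(0)=0$ and $\min\phi'=\phi'(0)=-\Lambda$. For small $\epsilon$, the shock $S_\epsilon$ is attainable by Theorem \ref{thm:main}(ii), applied with a slightly larger constant. At $x=1$, it has $s=s_0$ and $xs_x=-\Lambda$. Hence $\lambda(s_0)\ge\Lambda$.

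It follows that $\lambda\ge\omega/m$ everywhere. Since $1/m>1$, Theorem \ref{thm:sharp}(i) shows that $\OO{\lambda}$ is not sufficient.
\end{proof}

\appendix
\section{Two lemmas on entropy inequalities}
The first lemma rests on a formula of Lax \cite{Lax71}.

\begin{lemma}\label{lem:prod}
Let $(\eta,q)$ be a $C^2$ entropy pair on $\{v>0\}$, with $\eta$ convex on $\mathcal V=\{0<v\le v^*\}$, where $v^*\le\infty$.
\begin{enumerate}
\item[\rm(i)] The entropy inequality holds across every Lax shock whose states lie in $\mathcal V$.
\item[\rm(ii)] If an entropy solution takes values in $\mathcal V$ on $\Omega$, then $\partial_t\eta(U)+\partial_xq(U)\le0$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetry $(x,u)\mapsto(-x,-u)$, it suffices to consider a jump with speed $s>0$ and right state $U_r$. Parametrize the Hugoniot curve through $U_r$ by the speed, as $U(\varsigma)$, so that $U(c(v_r))=U_r$. The entropy production is
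\[
\mathcal D(s)=q(U_r)-q(U(s))-s\big(\eta(U_r)-\eta(U(s))\big).
\]
Differentiating this expression and the Rankine--Hugoniot conditions, we obtain
\[
\mathcal D(s)=-\int_{c(v_r)}^s\Big(\eta(U_r)-\eta(U(\varsigma))-D\eta(U(\varsigma))\,(U_r-U(\varsigma))\Big)\dd\varsigma.
\]
For a Lax shock, $s>c(v_r)$ and the arc of integration stays in $\mathcal V$. This proves (i).

The same formula, applied to the strictly convex energy, shows that almost every jump of an entropy solution is a Lax shock. By the chain rule for BV functions, the entropy production of a weak solution is concentrated on its jump set. Hence (ii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:cc}
Suppose that $a_\epsilon$ and $e_\epsilon^j$ are uniformly bounded, that $e^j_\epsilon\to0$ in $L^2_{\rm loc}$, and that \eqref{eq:burg} holds on open sets exhausting $(0,1)\times\mathbb R$. Then a subsequence of $a_\epsilon$ converges almost everywhere to a function satisfying \eqref{eq:ole}.
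\end{lemma}

\begin{proof}
The left side of the inequality in \eqref{eq:burg} is a nonpositive measure and is the divergence of a bounded field, so its mass is locally bounded uniformly in $\epsilon$. Murat's lemma states that a sequence bounded in $W^{-1,\infty}_{\rm loc}$ is precompact in $H^{-1}_{\rm loc}$ if it is the sum of a precompact sequence in $H^{-1}_{\rm loc}$ and a locally bounded sequence of measures \cite{Daf}. Hence the fields $(a_\epsilon,a_\epsilon^2/2)$ and $(a_\epsilon^2/2,a_\epsilon^3/3)$ have divergences that are precompact in $H^{-1}_{\rm loc}$.

By the div-curl lemma \cite{Tar}, the Young measure $\mathfrak n$ of a subsequence satisfies, at almost every point,
\begin{align*}
0&=\iint\Big(\frac{(y-y')(y^3-y'^3)}3-\frac{(y^2-y'^2)^2}4\Big)\dd\mathfrak n(y)\,\dd\mathfrak n(y')\\
&=\frac1{12}\iint(y-y')^4\,\dd\mathfrak n(y)\,\dd\mathfrak n(y').
\end{align*}
Thus $\mathfrak n$ is a Dirac mass, and a further subsequence converges almost everywhere.

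The limit is a bounded weak solution of Burgers' equation, with $x$ as time, and it satisfies the entropy inequality for $a^2/2$. Every such solution is a Kruzhkov entropy solution \cite{Pan,DOW}. It therefore satisfies Ole\u{\i}nik's inequality \eqref{eq:ole}.
\end{proof}

\end{document}
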